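# On the Complexity of Pointer Arithmetic in Separation Logic with Unbounded Lists and Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brotherston and Kanovich showed that quantified entailment between symbolic heaps with difference constraints is $\Pi^P_2$-complete, allowing lists and arrays of bounded length. We determine what happens without the bound.

Entailment stays $\Pi^P_2$-complete, for lists and arrays of any length, if no quantified variable is used to read the heap. One reading variable in each disjunct of the conclusion makes it undecidable. It is also undecidable for ordinary list segments with conjunctions of constraints $x<y$, even for one fixed, disjunction-free conclusion.

More generally, we classify entailment with lists and Boolean constraints over *any* finite set of relations on addresses. It is $\Pi^P_2$-complete if the relations are definable from equality and constants, $\mathsf{coNEXP}$-complete if they are otherwise definable from equality and unary predicates, and undecidable in every other case.

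**Keywords:** Separation logic, pointer arithmetic, lists, arrays, complexity, undecidability.

## 1 Introduction

Verification tools based on *separation logic* [16] rely on checking entailments between *symbolic heaps* [3]. For quantifier-free symbolic heaps with list segments, this takes polynomial time [6]. With existential quantifiers the problem is $\Pi^P_2$-complete [1]. Brotherston and Kanovich [5] obtained the same complexity for quantified points-to formulas with *difference constraints* $x\le y\pm k$. Their upper bound admits Boolean combinations of constraints, but admits lists and arrays only up to a fixed length.

The decision procedures that combine arithmetic with unbounded structures restrict the quantifiers instead. For arrays with linear arithmetic, entailment is in $\mathsf{coNEXP}$ when no quantified variable occurs to the right of $\mapsto$ [4]. It is also decidable when array sizes in the conclusion are unquantified [9]. The procedures that handle lists as well are for quantifier-free entailments [9, 17].

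On the negative side, the closest result is that of Echenim and Peltier [7]. They prove undecidability for many theories of addresses, including successor and order, using records with several fields and inductive predicates built from the instance being encoded. Undecidability is also known for logics with unrestricted Boolean connectives, over linear arithmetic [15] or ordered data [2]. None of these results settles the case of symbolic heaps with the standard predicates. We therefore ask: *which pointer arithmetic can be combined with quantifiers and unbounded data structures, and at what cost?*

Table 1 gives our answers. A quantified variable is *reading* if it occurs to the right of $\mapsto$ or in a list segment. Without reading variables, the $\Pi^P_2$ bound of [5] needs no restriction on lengths. The minimal language of [5] stores only $\mathsf{nil}$, so unbounded arrays can be added to it with no side condition. For difference constraints, this also closes the gap between $\Pi^P_2$ and $\mathsf{coNEXP}$ left in [4].

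With reading variables, almost any arithmetic is undecidable. For lists with Boolean constraints we classify all finite sets $\Gamma$ of relations, with no assumption on their arity, definability or computability.

| Constraints | Structures | Reading variables | Entailment | Thm. |
|---|---|---|---|---|
| Boolean combinations of difference constraints | lists, arrays | none | $\Pi^P_2$-complete | 3 |
| conjunctions of difference constraints | arrays | one per disjunct | undecidable | 2 |
| conjunctions of $x\le y+k$, for any one $k$ | lists | any | undecidable | 1 |
| conjunctions of $x=y+k$, for finitely many $k$ | lists | any | in $\Pi^P_2$ | 4 |
| Boolean, $\Gamma$ definable from $=$ and constants | lists | any | $\Pi^P_2$-complete | 5 |
| Boolean, other $\Gamma$ definable from $=$ and unary predicates | lists | any | $\mathsf{coNEXP}$-complete | 5 |
| Boolean, all remaining $\Gamma$ | lists | any | undecidable | 5 |

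**Table 1.** Complexity of quantified entailment.

Section 2 defines the languages. Sections 3 and 4 prove the lower bounds for lists and for arrays. Section 5 proves the $\Pi^P_2$ upper bounds, and Section 6 the general classification. Section 7 concludes.

## 2 Separation logic with pointer arithmetic, lists and arrays

**Definition 1.** A *symbolic heap* has the form $\exists\mathbf z.\ \Pi:F$, where $\Pi$ is a pure formula and
$$F::=\mathsf{emp}\mid t\mapsto t\mid \mathsf{ls}(t,t)\mid\mathsf{array}(t,t)\mid F*F .$$
We use the following languages.

- In *difference arithmetic*, terms are $x+k$ and $\mathsf{nil}+k$, with $k\in\mathbb N$ in binary. Pure formulas are Boolean combinations of $t=t'$, $t\le t'$ and $t<t'$. In *minimal pointer arithmetic*, only conjunctions are allowed.
- For a finite set $\Gamma$ of relations on $\mathbb N$, the language $\mathsf{SL}(\Gamma)$ has no arrays, and its terms are variables and $\mathsf{nil}$. Pure formulas are Boolean combinations of equalities and atoms $R(\mathbf t)$ with $R\in\Gamma$. In $\mathsf{SL}_\wedge(\Gamma)$, only conjunctions of these atoms are allowed.

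**Semantics.** A stack $s$ maps variables to $\mathbb N$. A heap $h$ is a finite partial map from $\mathbb N\setminus\{0\}$ to $\mathbb N$. As in [9], $\mathsf{nil}$ denotes $0$. (The separate null value of [5] is simulated by adding $1$ to all numbers and requiring $\mathsf{nil}<x$ of numerical variables.) We have:

- $s,h\models t\mapsto u$ iff $\operatorname{dom}h=\{s(t)\}$ and $h(s(t))=s(u)$;
- $s,h\models\mathsf{array}(t,u)$ iff $s(t)\le s(u)$ and $\operatorname{dom}h=[s(t),s(u)]$;
- $s,h\models\mathsf{ls}(t,u)$ iff there are distinct $a_0=s(t),\dots,a_n=s(u)$, with $n\ge0$, such that $\operatorname{dom}h=\{a_0,\dots,a_{n-1}\}$ and $h(a_i)=a_{i+1}$.

The other clauses are standard. We lift $*$ to symbolic heaps by renaming bound variables apart and conjoining pure parts.

The *entailment problem* asks whether $A\models B$. Where we say so, the conclusion may be a disjunction of symbolic heaps. We may assume that $A$ is quantifier-free, by making its bound variables fresh free ones. A *counter-model* satisfies $A$ but not $B$.

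**Definition 2.** A bound variable is *reading* if it occurs in the second argument of $\mapsto$ or in either argument of $\mathsf{ls}$.

A *block* $(l,r,v)$ is the heap with domain $[l,r]$ and constant value $v$. Every heap can be presented as a list of disjoint blocks.

**Lemma 1.** *Given a stack and a list of blocks, a quantifier-free symbolic heap in difference arithmetic with offsets at most $M$ can be evaluated in polynomial time. The result depends only on the comparisons $a\le b+k$ with $|k|\le M+1$, where $a,b$ range over $0$, the values of variables and the entries of the blocks.*

*Proof.* Each spatial atom has at most one possible footprint: an address, an interval, or the path from $s(t)$ to $s(u)$. After its first step, such a path visits only values stored in blocks. So with $m$ blocks it is found, or seen not to exist, within $m+1$ steps. It remains to check the pure part, the contents required by $\mapsto$, and that the footprints partition $\operatorname{dom}h$. All of this uses only the stated comparisons. ∎

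By enumerating counter-models, and using Lemma 6 below to bound the witnesses for $B$, we see that entailment in difference arithmetic belongs to $\Pi^0_1$, the class of co-recursively enumerable problems.

## 3 Entailment with lists: lower bounds

### 3.1 Reading a list through two windows

Write $[x_1,\dots,x_n;y]$ for $x_1\mapsto x_2*\dots*x_n\mapsto y$.

**Definition 3.** Let $\Phi(\mathbf x,\mathbf y)$ and $\Psi(\mathbf u,\mathbf v)$ be pure formulas with $|\mathbf u|=|\mathbf v|=W$. They may share further free variables, called *parameters*. Put
$$
\begin{aligned}
A(\Phi)&=\Phi:[\mathbf x;x']*\mathsf{ls}(x',y_1)*[\mathbf y;\mathsf{nil}],\\
B(\Psi)&=\exists \mathbf u\,\mathbf v\,u'v'z\,z'.\ \Psi:\mathsf{ls}(z,u_1)*[\mathbf u;u']*\mathsf{ls}(u',v_1)*[\mathbf v;v']*\mathsf{ls}(v',z').
\end{aligned}
$$

A model of $A(\Phi)$ is a $\mathsf{nil}$-terminated list of distinct addresses $\ell_0,\dots,\ell_{n-1}$, with $n\ge|\mathbf x|+|\mathbf y|$, whose prefix and suffix satisfy $\Phi$. Its *window at $i$* is $(\ell_i,\dots,\ell_{i+W-1})$.

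**Lemma 2.** *Such a model satisfies $B(\Psi)$ iff $\Psi$ holds of the windows at some $i,j$ with $i+W\le j\le n-W$.*

*Proof.* The spatial part of $B(\Psi)$ enumerates all cells without repetition, each pointing to the next. The only such enumeration is $\ell_0,\dots,\ell_{n-1}$. The three segments may have any lengths. ∎

Unary tests on addresses already give a lower bound. We write coordinates into the list, as is done for two-variable logic on words [8].

**Problem (exponential tiling).** We are given tiles with horizontal and vertical compatibility relations, an initial tile, and $k\ge1$ in unary. Is there a tiling of the $2^k\times2^k$ grid with the initial tile on the first square? This problem is $\mathsf{NEXP}$-complete [13].

**Proposition 1.** *Suppose that a pure formula $\chi(x)$ of $\mathsf{SL}(\Gamma)$, for some values of its parameters, is true of infinitely many numbers and false of infinitely many. Then entailment in $\mathsf{SL}(\Gamma)$ is $\mathsf{coNEXP}$-hard.*

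*Proof.* Through $\chi$, each list spells a bit string. For suitable parameters, every bit string is spelled by some list.

A *record* is a string $110\,d_10\,d_20\cdots d_m0$ whose bits $d_i$ encode a square and a tile. Let $L$ be its length and let $W=2L$. The formula $\Phi$ says that the string starts with the record of the first square and the initial tile, and ends with $2W$ zeros. The formula $\Psi$ says that the first window starts with a record $\rho$, and that one of the following holds:

- the square of $\rho$ is not last in row-major order, and the rest of the window is not a record for the next square (with a horizontally compatible tile, if in the same row);
- the second window starts with a record for the square below that of $\rho$, with a vertically incompatible tile.

Both formulas have polynomial size.

Given a tiling, write its records in order, followed by $2W$ zeros. The pattern $11$ occurs only at the starts of these records, so this gives a counter-model to $A(\Phi)\models B(\Psi)$.

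Conversely, in a counter-model each record starts before the last $2W$ positions, so two windows fit from that position on. By Lemma 2 and induction, the string starts with records for all squares in order, horizontally compatible. Vertical neighbours are $2^kL\ge W$ apart, so they too are compatible. ∎

### 3.2 Encoding a Turing machine

Fix a deterministic Turing machine $\mathcal M$ with a $\Sigma^0_1$-complete halting problem. Its tape is one-way infinite, and it never moves off the left end. Let $\Sigma$ consist of its tape symbols, including the blank $\square$, its state–symbol pairs, and a separator $\#$. We assume that it halts exactly on reaching one particular pair $H\in\Sigma$, which is not initial.

Let $g:\Sigma^3\to\Sigma$ give the next content of the middle one of three adjacent cells. It treats $\#$ as a cell without the head, and $g(\alpha\#\gamma)=\#$. An *input* is a word $\sigma=\#C_0$ of length $N\ge3$, where $C_0$ is an initial configuration ending in $\square$.

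We run $\mathcal M$ on a queue, in the manner of lag systems [18]. Put $\hat g(\alpha\#\gamma)=\square\#$, and $\hat g=g$ on all other triples. The queue starts as $\sigma\#$. If it begins with $\alpha\beta\gamma$ and $\beta\neq H$, we delete $\alpha$ and append $\hat g(\alpha\beta\gamma)$. If $\beta=H$, we stop.

If $C$ is non-halting with successor $C'$, then $|C|+1$ steps turn $\#C\#$ into $\#C'\square\#$. So the process stops iff $\mathcal M$ halts. Let $\tau_0\tau_1\cdots$ be all the letters ever placed in the queue. After $t$ steps the queue is $\tau_t\cdots\tau_{J(t)}$, where $J(0)=N$ and $J$ is strictly increasing. In particular $J(t)\ge t+3$.

The only role of arithmetic will be to connect position $t$ with position $J(t)$.

**Definition 4.** A *link* is a pair of pure formulas $\varphi^0,\varphi^1$ in $r=p+q$ variables ($p,q\ge1$), possibly with parameters, such that:

- **(L1)** $\varphi^0\vee\varphi^1$ holds of any $r$ distinct numbers, for all values of the parameters.
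- **(L2)** For some values of the parameters there are $p$-tuples $\mathbf a_n$, $q$-tuples $\mathbf b_n$ $(n\in\mathbb N)$, *fillers* $f_0<f_1<\cdots$ and a bit $\mu$, with all entries and fillers positive and distinct, such that:
  - $\varphi^0(\mathbf a_n,\mathbf b_n)$ is false;
  - $\varphi^1(\mathbf a_m,\mathbf b_n)$ is false for $m\ne n$;
  - $\varphi^\mu$ is false on all increasing $r$-tuples of fillers.

The two formulas may overlap. This lets us treat constraints such as $x+5\le y$, whose negation is unavailable.

**Example 1.** (a) Let $R(x,y)$ be $x\le y+k$, with $k\in\mathbb Z$, and let $K=|k|+1$. With $i$ ranging over $1,\dots,2K$, put
$$\varphi^1(\mathbf u\mathbf u',v)=\bigvee_iR(u_i,v)\wedge\bigvee_iR(v,u'_i),\qquad
\varphi^0(\mathbf u\mathbf u',v)=\bigvee_iR(v,u_i)\vee\bigvee_iR(u'_i,v).$$
Among $2K$ distinct numbers, one is at distance at least $K$ from $v$, and so is related to $v$ in some direction. This gives (L1).

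On distinct multiples of $K$, the relation $R$ is $<$. Cut the positive multiples of $K$ into consecutive groups of $4K+2$. In the $n$th group, let $f_n$ be the last number, $\mathbf b_n$ the middle one of the others, and $\mathbf a_n$ the rest, in increasing order. This gives (L2) with $\mu=1$. The idea of identifying an address by enclosing it between others also appears in [7].

(b) For $k\ge1$, let $\varphi^1$ be $v=u+k$ and $\varphi^0$ be $v\ne u+k$. Take $\mathbf a_n=4kn+k$, $\mathbf b_n=4kn+2k$, $f_n=4kn+3k$ and $\mu=1$.

**Definition 5.** Fix a link. For an increasing $r$-tuple $P$ of positions in a list, the *test* $\langle P\rangle^e$ is $\varphi^e$ applied to the addresses at those positions. Its *opposite* is $\langle P\rangle^{1-e}$.

Let $m=(2|\Sigma|+1)r$, $L=2^m$ and $W=3L$. Partition $S=\{1,2,4,\dots,2^{m-1}\}$ into increasing tuples: $P_\alpha$ and $P'_\alpha$ of length $r$ for each $\alpha\in\Sigma$, $U$ of length $p$, and $V$ of length $q$. Put
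$$\mathrm{Let}_\alpha(i)=\langle i+P_\alpha\rangle^\mu\wedge\langle i+P'_\alpha\rangle^\mu,\qquad \mathrm{Link}(i,j)=\langle i+U,\ j+V\rangle^1 .$$

For all $\alpha,\beta,\gamma,\delta\in\Sigma$ with $\beta\ne H$, write $\hat g(\alpha\beta\gamma)=\eta_1\cdots\eta_k$, where $k\in\{1,2\}$, and form the *rule*
$$
\begin{aligned}
\mathrm{Pre}(i,j)&=\mathrm{Let}_\alpha(i)\wedge\mathrm{Let}_\beta(i+L)\wedge\mathrm{Let}_\gamma(i+2L)\wedge\mathrm{Let}_\delta(j)\wedge\mathrm{Link}(i,j),\\
\mathrm{Post}(i,j)&=\textstyle\bigwedge_{l=1}^k\mathrm{Let}_{\eta_l}(j+lL)\wedge\mathrm{Link}(i+L,j+kL).
\end{aligned}
$$
These formulas mention only the windows at $i$ and $j$. Let $\Psi$ say that, for some rule, $\mathrm{Pre}$ holds together with the opposite of some test of $\mathrm{Post}$. Note that $\Psi$ does not depend on the input.

For an input $\sigma$, let $\Phi_\sigma$ constrain a prefix of length $(N+1)L$ and a suffix of length $W$. It is the conjunction of:

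- $\mathrm{Let}_{\tau_k}(kL)$ for $0\le k\le N$;
- $\mathrm{Link}(0,NL)$;
- $\langle P\rangle^{1-\mu}$ for every $P$ within the suffix.

**Lemma 3.** *$A(\Phi_\sigma)\not\models B(\Psi)$ iff $\mathcal M$ halts on $\sigma$.*

*Proof.* Suppose there is a counter-model, of length $n$. By (L1), we can choose for each $P$ a bit $T(P)$ such that $\langle P\rangle^{T(P)}$ holds. No tuple occurs twice in $\Phi_\sigma$, so we can make $T$ agree with the tests of $\Phi_\sigma$. Call a conjunction of tests *selected* if each of its tests $\langle P\rangle^e$ lies within the list and has $e=T(P)$.

Suppose that $\mathrm{Pre}(i,j)$ is selected and $i+W\le j\le n-W$. By Lemma 2, the opposites of the tests of $\mathrm{Post}(i,j)$ are all false. Hence $\mathrm{Post}(i,j)$ is selected.

We claim that, if the queue process runs for $t$ steps, then $\mathrm{Link}(tL,J(t)L)$ and all $\mathrm{Let}_{\tau_k}(kL)$ with $k\le J(t)$ are selected. For $t=0$ this follows from the choice of $T$. Assume it for $t$. Then $J(t)L<n-W$, because $T=1-\mu$ on the suffix. Also $tL+W\le J(t)L$. So if the process continues, the rule for $\tau_t,\tau_{t+1},\tau_{t+2},\tau_{J(t)}$ gives the claim for $t+1$. Since $J$ is strictly increasing and $J(t)L<n$, the process stops.

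Conversely, suppose that the process stops after $t^*$ steps. Take the parameters from (L2). We build a list of $J(t^*)+1$ *records* of length $L$, followed by $W$ further positions. Record $k$ starts at $kL$ and holds:

- $\mathbf a_{6k}$ at the offsets $U$;
- at the offsets $V$, the tuple $\mathbf b_{6t}$ if $k=J(t)$ for some $t\le t^*$, and $\mathbf b_{6k+1}$ otherwise;
- $(\mathbf a_{6k+2},\mathbf b_{6k+3-\mu})$ at $P_{\tau_k}$, and $(\mathbf a_{6k+4},\mathbf b_{6k+5-\mu})$ at $P'_{\tau_k}$.

Every other position $i$ holds $f_i$. The addresses are distinct. By (L2), every test in $\mathrm{Let}_{\tau_k}(kL)$, in $\mathrm{Link}(tL,J(t)L)$ or in $\Phi_\sigma$ has a false opposite. By (L1), therefore, $\Phi_\sigma$ holds.

We check that $\mathrm{Let}_\alpha(i)$ holds only if $i$ is the start of a record $k$ with $\tau_k=\alpha$. The differences $2^a-2^b$ with $a\ne b$ and $a,b<m$ are distinct and have absolute value below $L/2$. So they are distinct modulo $L$. If $L\nmid i$, it follows that at most one element of $i+S$ is congruent to an element of $S$. Then one of the two tests of $\mathrm{Let}_\alpha(i)$ sees only fillers, in increasing order, and is false. If $L\mid i$, both tests see only fillers except in the stated case.

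Next, for records $t<k$, the test $\mathrm{Link}(tL,kL)$ holds only if $t\le t^*$ and $k=J(t)$. Hence a true $\mathrm{Pre}(i,j)$ has $i=tL$, $j=J(t)L$ and $\alpha\beta\gamma=\tau_t\tau_{t+1}\tau_{t+2}$. As $\beta\neq H$, we have $t<t^*$. So every test of $\mathrm{Post}(i,j)$ has a false opposite. By Lemma 2, the list is a counter-model. ∎

### 3.3 Conjunctions suffice

We remove disjunction by supplying a dummy model for each disjunct. A similar device is used for tree patterns in [11].

**Lemma 4.** *Let $\Psi_1,\dots,\Psi_D$ be conjunctions of translation-invariant atoms in $\mathbf u,\mathbf v$, each having a solution in distinct numbers. With fresh variables, put*
$$
\begin{aligned}
A'&=A(\Phi)*e\mapsto e*\mathop{\Large *}_{d=1}^D\big(\Psi_d(\mathbf u^d,\mathbf v^d):[\mathbf u^d\mathbf v^d;e]\big),\\
B'&=e\mapsto e*(\exists z.\,\mathsf{ls}(z,e))*\mathop{\Large *}_{d=1}^DB(\Psi_d).
\end{aligned}
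$$
*Then $A'\models B'$ iff $A(\Phi)\models B(\bigvee_d\Psi_d)$.*

*Proof.* Apart from the cell $e$, a model of $A'$ consists of $D+1$ disjoint non-empty paths: the main list, ending in $\mathsf{nil}$, and $D$ dummies ending in $e$. Every model of $A(\Phi)$ occurs as the main list, since the dummies can be translated to unused addresses.

If the main list satisfies $B(\Psi_d)$, match $\mathsf{ls}(z,e)$ with dummy $d$ and each other $B(\Psi_{d'})$ with its own dummy. Then $B'$ holds.

Conversely, suppose that $B'$ holds. Each of its last $D+1$ factors describes a sequence of cells, each pointing to the next, that avoids the cell $e$. So each stays within one path. Together they cover all $D+1$ paths, and therefore each covers exactly one. The factor $\mathsf{ls}(z,e)$ cannot cover the main list, so some $B(\Psi_d)$ does. ∎

**Theorem 1.** *Let $\Gamma$ be $\{x\le y+k\}$ with $k\in\mathbb Z$, or $\{x=y+k,\ x\ne y\}$ with $k\ge1$. There is a fixed $B$ in $\mathsf{SL}_\wedge(\Gamma)$ for which deciding $A\models B$, given $A$ in $\mathsf{SL}_\wedge(\Gamma)$, is $\Pi^0_1$-complete. This holds even when $A$ has just one $\mathsf{ls}$ atom.*

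*Proof.* Use Lemma 3 with Example 1, treating $v\ne u+k$ as an atom for now. Then $\Phi_\sigma$ and $\Psi$ are negation-free and have no parameters.

The first $N+1$ records built in the proof of Lemma 3 are computable from $\sigma$, whether or not $\mathcal M$ halts. Followed by $W$ increasing fillers, they satisfy $\Phi_\sigma$. Which atoms of $\Phi_\sigma$ are then true does not depend on the choice of these fillers. Replace $\Phi_\sigma$ by the conjunction of the true atoms. It implies $\Phi_\sigma$, and it holds in the constructed counter-model when $\mathcal M$ halts. So Lemma 3 remains true.

Put $\Psi$ in disjunctive normal form, discard the disjuncts with no solution in distinct numbers, and apply Lemma 4. Finally, express $v\ne u+k$ as $\exists w.\ w=u+k\wedge w\ne v$. ∎

## 4 Entailment with arrays: a lower bound

For arrays, one reading variable is enough. We cannot compare two arbitrary contents with one variable, but we can force the contents to be distinct. By finiteness they then form a permutation, which we can force to be a rotation.

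**Definition 6.** Identify $\Sigma$ with $\{1,\dots,K\}$. A cell *holds the letter* $\alpha$ if its content is $o+\alpha$, where $o$ is a free variable. For an input $\sigma=\sigma_0\cdots\sigma_{N-1}$, let $A_\sigma$ be
$$o+K<x\wedge p=x+2N\wedge p\le q<y:\ \mathop{\Large *}_{i<N}\big(x+2i\mapsto o+\sigma_i*x+2i+1\mapsto w_i\big)*\mathsf{array}(p,y),$$
where $w_0$ is $q$ and the other $w_i$ are fresh. Its models have domain $I=[x,y]$.

A model is *good* if it meets the following conditions. Each is required whenever the cells it inspects lie in $I$.

1. If $z$ holds a letter, then so does $z+2$.
2. If $z$ holds a letter, then $h(z+1)\in I$.
3. If $z$ holds a letter, then $h(z')\ne z+1$.
4. If $h(z)=h(z')\in I$, then $z=z'$.
5. If $h(z)\in I$ and $h(z')=h(z)+2$, then $z'=z+2$ or $(z,z')=(y,x+1)$.
6. The cell $q$ holds $\#$, the cell $y-1$ holds $H$, and every letter held in $[p,q-1]$ is $\square$.
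7. If $z-2,z,z+2$ hold $\alpha,\beta,\gamma$, and $h(z+1)=z'>z$, and $z'$ holds $\delta$, then $\delta=g(\alpha\beta\gamma)$.

**Lemma 5.** *$A_\sigma$ has a good model iff $\mathcal M$ halts on $\sigma$.*

*Proof.* Take a good model. By conditions 1 and 2, the cells $x+2i$ hold letters $\lambda_i$, and the other cells contain elements of $I$, which are not letters. By 6, $|I|=2n$ and $q=x+2m$ for some $N\le m<n$.

By 3 and 4, $h(x+2i+1)=x+2\pi(i)$ for an injection $\pi$ of $\{0,\dots,n-1\}$ into itself. So $\pi$ is a permutation. By 5, $\pi^{-1}(k+1)\equiv\pi^{-1}(k)+1\pmod n$ for all $k<n-1$. Since $\pi(0)=m$, we get $\pi(i)=(i+m)\bmod n$.

Conditions 6 and 7 now give
$$\lambda_0\cdots\lambda_m=\sigma\,\square^{m-N}\#,\qquad \lambda_{i+m}=g(\lambda_{i-1}\lambda_i\lambda_{i+1})\quad(1\le i<n-m).$$
Thus $\lambda$ is an initial part of the computation on a tape of $m-1$ cells. If the head leaves this tape, it never reappears. As $\lambda_{n-1}=H$, the machine halts.

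Conversely, if $\mathcal M$ halts, choose $m$ large enough for its computation. Write the computation up to the first $H$, say with $n$ letters, and use the pointers $\pi(i)=(i+m)\bmod n$. Conditions 1–6 hold by construction. For 7, note that $\pi(i)>i$ exactly when $i+m<n$. ∎

**Theorem 2.** *In minimal pointer arithmetic with arrays and without lists:*

*(a) There are fixed $E_1,\dots,E_D$, each with at most one reading variable, for which deciding $A\models E_1\vee\dots\vee E_D$ is $\Pi^0_1$-complete.*

*(b) There is a single fixed $B$ for which deciding $A\models B$ is $\Pi^0_1$-complete.*

*Proof.* (a) Failure of conditions 1–7 is a finite disjunction of statements
$$\exists z_1\dots z_k\,w.\ \Pi\wedge\textstyle\bigwedge_i h(z_i)=u_i,$$
where $\Pi$ is a conjunction of difference constraints and each $u_i$ is $o+\alpha$, $w$ or $w+2$.

Split each statement into cases, according to the order and equalities among the $z_i$ and to which of the gaps they leave in $I$ are empty. Merge equal addresses, equating their contents in the pure part. Describe the inspected cells by $\mapsto$, and each non-empty gap by an array with quantified endpoints. Discard the unsatisfiable cases.

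This gives satisfiable symbolic heaps $E_d$ with free variables among $\mathbf x=(x,y,p,q,o)$. Each entails $\mathsf{array}(x,y)$, and only $w$ can be reading. A model of $A_\sigma$ is good iff it satisfies no $E_d$, so Lemma 5 applies.

(b) Take fresh 5-tuples $\mathbf x^d,\mathbf y^d$ and variables $r_d$ for $0\le d\le D$, and a variable $t$. Write $\mathrm{tab}(r,\mathbf y)$ for $\mathop{\Large *}_{j=1}^5 r+j(D+1)\mapsto y_j$. Put
$$
\begin{aligned}
A'={}&A_\sigma(\mathbf x^0)*\mathop{\Large *}_{d\ge1}E_d(\mathbf x^d)*\mathop{\Large *}_{d\ge0}\mathrm{tab}(t+d,\mathbf x^d),\\
B={}&\exists\mathbf r\,\mathbf y^0\dots\mathbf y^D.\ t<r_0\wedge\textstyle\bigwedge_d t\le r_d\le t+D:\\
&\qquad\mathsf{array}(y^0_1,y^0_2)*\mathop{\Large *}_{d\ge1}E_d(\mathbf y^d)*\mathop{\Large *}_{d\ge0}\mathrm{tab}(r_d,\mathbf y^d).
\end{aligned}
$$
The $E_d$ are satisfiable and translation-invariant, so every model of $A_\sigma$ extends to one of $A'$.

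Suppose a model of $A'$ satisfies $B$. By separation, $\rho(d)=r_d-t$ is a permutation of $\{0,\dots,D\}$, and $\mathbf y^d=\mathbf x^{\rho(d)}$. Since $\rho(0)\ne0$, some $d\ge1$ has $\rho(d)=0$. The footprint of $E_d(\mathbf y^d)$ is then $[x^0_1,x^0_2]$, so the $A_\sigma$-part satisfies $E_d$.

Conversely, if the $A_\sigma$-part satisfies $E_d$, then $B$ holds with $\rho$ the transposition $(0\ d)$. Hence $A'\models B$ iff $A_\sigma\models\bigvee_dE_d$. ∎

*Remark 1.* The proof does not mention $\mathsf{nil}$, and it works equally if $0$ is an address. So entailment in the array separation logic of [4] is undecidable once its restriction on quantifiers is dropped.

## 5 Unbounded lists and arrays: the $\Pi^P_2$ upper bound

**Theorem 3.** *In difference arithmetic, with lists and arrays of unbounded length, deciding $A\models B_1\vee\dots\vee B_D$ is $\Pi^P_2$-complete when the $B_d$ have no reading variables. It is $\mathsf{coNP}$-complete when they are quantifier-free.*

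The lower bounds are those of [5], whose reductions use only atoms $t\mapsto\mathsf{nil}$ at positive addresses. The upper bounds follow from Lemmas 7 and 8, which make the numbers small and the blocks few.

### 5.1 Small numbers

We use the contraction of gaps from [5]. For tuples over $\mathbb N$ of equal length, both starting with $0$, write $\mathbf a\equiv_G\mathbf b$ if, for all $i,j$, the differences $a_i-a_j$ and $b_i-b_j$ are equal, or have the same sign and absolute values at least $G$.

**Lemma 6.** *If $\mathbf a\equiv_{(\nu+1)G}\mathbf b$ and $\mathbf c\in\mathbb N^\nu$, then $\mathbf{ac}\equiv_G\mathbf{bd}$ for some $\mathbf d$ with entries at most $\max\mathbf b+\nu G$.*

*Proof.* Consider a gap between neighbouring values of $\mathbf a$. If the corresponding gap of $\mathbf b$ has the same length, copy the positions of the entries of $\mathbf c$ in it.

Otherwise both gaps have length at least $(\nu+1)G$. The entries of $\mathbf c$ cut the first into at most $\nu+1$ pieces, one of which has length at least $G$. Shorten all pieces longer than $G$ to $G$, then lengthen one piece of length $G$ to fit the second gap.

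Above $\max\mathbf a$, only shorten. In every case, corresponding pieces are equal or both at least $G$. ∎

**Lemma 7.** *Given any entailment in difference arithmetic and $m$ in unary, the existence of a counter-model with at most $m$ blocks is in $\Sigma^P_2$. It is in $\mathsf{NP}$ if the conclusion is quantifier-free.*

*Proof.* Let $M$ bound the offsets, let $G=M+2$, and let $\nu$ be the number of bound variables. Describe a counter-model by the tuple $\mathbf a$ consisting of $0$, the values of the free variables and the entries of the blocks. Shorten each gap longer than $(\nu+1)G$ to that length, obtaining $\mathbf b$.

By Lemma 1, $\mathbf b$ describes a model of $A$. By Lemmas 1 and 6, witnesses for the conclusion over $\mathbf b$ would give witnesses over $\mathbf a$. So $\mathbf b$ is a counter-model, with entries at most $|\mathbf b|(\nu+1)G$.

Guess $\mathbf b$ in binary and check $A$. Then check that all witnesses up to $\max\mathbf b+\nu G$ fail. This bound suffices by Lemma 6 with $\mathbf a=\mathbf b$. ∎

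### 5.2 Few blocks

Let $s,h\models A$, and fix a division of $h$ among the atoms of $A$. Let $Z$ be a finite set of *named* numbers, containing $0$ and the values of all terms of $A$. A *stretch* is a maximal run of consecutive unnamed cells in one of the lists of $A$. Shortening such runs is the usual way to obtain small models for lists [1, 3]. We use three facts.

- Each stretch follows a named cell, so there are at most $|Z|$ stretches.
- Apart from array cells, only its predecessor in the list points to a cell of a stretch.
- $A$ remains true if a stretch is replaced by any sequence of distinct unnamed addresses not otherwise allocated.

**Lemma 8.** *If the $B_d$ have no reading variables and $A\not\models\bigvee_dB_d$, then there is a counter-model with polynomially many blocks.*

*Proof.* Take a counter-model. Name $0$ and the values of all terms of the entailment that contain no bound variable. Let $m$ bound the number of spatial atoms in each $B_d$.

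First overwrite all cells in the arrays of $A$ with one number $\omega$ that is neither named nor allocated. Suppose the result satisfies some $B_d$. A cell matched by $\mapsto$ has a named content, and a cell matched by $\mathsf{ls}$ has a named or allocated content. So all overwritten cells are matched by arrays, and the same witnesses work in the original heap. This is a contradiction, so we still have a counter-model.

Next replace each stretch of more than $m+1$ cells by $m+1$ new addresses. Choose them unnamed, different from $\omega$ and from all old cells, and not adjacent to each other or to any old cell. Suppose the result satisfies some $B_d$. An array or points-to atom covers at most one new cell. So in each new stretch, some cell is matched by an $\mathsf{ls}$ atom. Both arguments of that atom are named, so it covers the whole stretch and the preceding cell. Restoring the old stretches therefore changes only the interiors of list segments, and $B_d$ stays true. This is again a contradiction.

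Each array of $A$ is now one block, and the lists have at most $|Z|(m+2)$ cells in total. ∎

This proves Theorem 3.

*Remark 2.* If the lists and arrays of $A$ have bounded length, all its models have polynomially many cells. Lemma 7 then applies to arbitrary conclusions, which recovers the bounded case of [5].

### 5.3 Equality constraints

We now classify the finite sets of difference constraints, with quantifiers unrestricted. We need the following observation about formulas without arrays.

**(†)** Suppose a run of cells has been cut out of a stretch, and the resulting heap satisfies $B$. Suppose also that the stretch cell following the cut is matched by an $\mathsf{ls}$ atom, and is not the first cell of that atom. Then $B$ still holds when the run is restored.

Indeed, the unique predecessor of that cell belongs to the same atom, and no cell points to a removed one. So restoring the run just lengthens one acyclic segment. Note that any cell that is not the value of a term of $B$ is a non-first cell of an $\mathsf{ls}$ atom.

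**Theorem 4.** *Let $\Gamma$ be a finite set of relations of the forms $x=y+k$ and $x\le y+k$, with $k\in\mathbb Z$. Entailment in $\mathsf{SL}_\wedge(\Gamma)$ is in $\Pi^P_2$ if all of them are equalities, and is $\Pi^0_1$-complete otherwise.*

*Proof.* The second case is Theorem 1. In the first, let $K$ bound the numbers $|k|$ and let $B$ have $\nu$ bound variables. In a counter-model, name every number within $\nu K$ of $0$ or of the value of a free variable. Since $K$ is constant, $|Z|$ is polynomial.

Replace each stretch $a_1,\dots,a_n$ by new addresses $a'_1,\dots,a'_{n'}$, where $n'=\min(n,\nu+1)$. Choose all new addresses at distance more than $\nu K$ from each other and from $Z$. By Lemma 7, it suffices to show that this is still a counter-model.

Suppose it satisfies $B$, and fix witnesses. In each shortened stretch choose $p$ such that $a'_p$ is not the value of a witness. In the other stretches take $p=1$. Put $\iota(a'_k)=a_k$ for $k<p$ and $\iota(a'_k)=a_{k+n-n'}$ for $k\ge p$, and let $\iota$ fix $Z$.

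Join two terms of $B$ if they occur together in a pure atom, or in an $\mathsf{ls}$ atom matched by the empty heap. A connected component containing $\mathsf{nil}$ or a free variable has only named values. In any other component, the values differ by at most $\nu K$. So if a component takes a new address $a'$ as a value, it takes no named value and no other new address.

Shift each such component by $\iota(a')-a'$. Its values remain in $\mathbb N$, as $\iota(a')>\nu K$. Pure atoms and empty segments are preserved. The arguments of all other spatial atoms have named or new values, so they are moved exactly by $\iota$.

Thus $B$ holds in the image of the new heap under $\iota$. This image is the original heap with a run cut out before $\iota(a'_p)$ in each long stretch. By (†), the original model satisfies $B$, a contradiction. ∎

## 6 Arbitrary pointer arithmetic: a trichotomy

Let $\Gamma$ be any finite set of relations on $\mathbb N$. Write $u\sim v$ if the transposition of $u$ and $v$ preserves every relation of $\Gamma$. This is a standard equivalence relation [10, 14], and we call its classes simply *classes*.

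Any finitely supported permutation that maps each class to itself is a product of such transpositions. So the truth of an atom depends only on the classes of its arguments and the equalities between them. It follows that there are finitely many classes exactly when $\Gamma$ is quantifier-free definable from equality and unary predicates. In addition, only one class is infinite exactly when equality and constants suffice.

**Theorem 5.** *Entailment in $\mathsf{SL}(\Gamma)$ is:*

1. *$\Pi^P_2$-complete, if there are finitely many classes and exactly one is infinite;*
2. *$\mathsf{coNEXP}$-complete, if there are finitely many classes and at least two are infinite;*
3. *$\Pi^0_1$-hard, even for a fixed conclusion, if there are infinitely many classes.*

### 6.1 Lower bounds

In case 1, reading $x=\mathsf{nil}$ as a propositional variable turns any $\forall\exists$ Boolean formula into an entailment $\mathsf{emp}\models\exists\mathbf y.\ \Pi:\mathsf{emp}$.

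Cases 2 and 3 follow from Proposition 1, Lemma 3 and the next lemma. Its use of Ramsey's theorem follows a pattern familiar from the study of relational structures; see for instance [12].

**Lemma 9.** *(a) If two classes are infinite, there is a formula $\chi$ as in Proposition 1.*

*(b) If there are infinitely many classes, there is a link in $\mathsf{SL}(\Gamma)$.*

*Proof.* Let $\psi(x,\mathbf y)$ be a $\Gamma$-atom in variables, or the negation of one. Up to renaming there are finitely many such literals. Say that $\psi$ *separates* $u$ from $v$ if $\psi(u,\mathbf c)\wedge\neg\psi(v,\mathbf c)$ for some tuple $\mathbf c$ of distinct numbers other than $u,v$.

We first observe that $u\sim v$ if $u,v$ are unseparated and infinitely many $w$ are unseparated from both. Given a tuple, choose such a $w$ outside it and different from $u,v$. Replace $u$ by $w$, then $v$ by $u$, then $w$ by $v$. Each step introduces a number absent from the current tuple, so it preserves every relation. The total effect is the transposition.

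(a) Take $u,v$ in different infinite classes, and suppose they are unseparated. Any other $w\sim u$ is unseparated from $u$, and also from $v$, by applying the transposition $(u\ w)$. This gives $u\sim v$, a contradiction. So some $\psi(x,\mathbf c)$ separates them. It is constant on each class outside $\mathbf c$, and serves as $\chi$.

(b) Take pairwise inequivalent $u_0<u_1<\cdots$. Colour each pair $i<j$ by a literal separating $u_i$ from $u_j$, or by "none". By the observation, no infinite set is homogeneous of colour "none". By Ramsey's theorem we may therefore assume that, for a single $\psi$ and all $i<j$,
$$\psi(u_i,\mathbf c_{ij})\wedge\neg\psi(u_j,\mathbf c_{ij}),$$
where $(u_i,u_j,\mathbf c_{ij})$ has distinct entries. Applying Ramsey's theorem to triples, we may also assume that the truth values of $\psi(u_k,\mathbf c_{ij})$ and of $\psi(u_i,\mathbf c_{jk})$ are each independent of $i<j<k$.

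Put $\mathbf a_n=(u_{2n},u_{2n+1})$, $\mathbf c_n=\mathbf c_{2n,2n+1}$ and
$$\varphi(x,x',\mathbf y)=\psi(x,\mathbf y)\wedge\neg\psi(x',\mathbf y).$$
Then $\varphi(\mathbf a_m,\mathbf c_n)$ holds iff $m=n$.

Pass to a subsequence on which each coordinate of $\mathbf c_n$ is constant or injective. Make the constant coordinates parameters, and let $\mathbf b_n$ consist of the others. There is at least one of these, since $\varphi(\mathbf a_m,\mathbf c_n)$ depends on $n$. Each number now occurs in only finitely many $(\mathbf a_n,\mathbf b_n)$. So on a further subsequence these tuples are disjoint and avoid $0$.

Keep the tuples with even index. The first entries of those with odd index form an infinite set of unused numbers. By Ramsey's theorem, it has an infinite subset on whose increasing tuples $\varphi$ is constant. Take this subset as the fillers. Then $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$ form a link. ∎

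### 6.2 Upper bounds

Suppose there are finitely many classes, of which $\kappa$ are infinite. Let $B$ have $\nu$ bound variables. Name $0$, the values of the free variables, and all members of finite classes.

**Lemma 10 (small model property).** *In a counter-model with the fewest cells, every stretch has at most $\kappa^{\nu+1}+\nu$ cells.*

*Proof.* Suppose that a stretch $a_1,\dots,a_n$ is longer. Then two of its runs of length $\nu+1$ have the same sequence of classes. So there are $i\ge0$ and $d\ge1$, with $i+d+\nu+1\le n$, such that $a_k\sim a_{k+d}$ for $i<k\le i+\nu+1$.

For $i<p\le i+\nu+1$, let $h_p$ be the heap with $a_p,\dots,a_{p+d-1}$ cut out. The $k$th cell of the shortened stretch is $a_k$ if $k<p$, and $a_{k+d}$ otherwise. Its class does not depend on $p$. Hence $h_{i+1}$ is carried to $h_p$ by a class-preserving permutation of $\{a_1,\dots,a_n\}$. This permutation preserves $\Gamma$ and fixes $Z$.

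By minimality, $s,h_{i+1}\models B$. Fix witnesses. Among the $\nu+1$ choices of $p$, there is one for which the $p$th cell of the shortened stretch is not the value of a witness. Transport the witnesses to $h_p$. There the cell $a_{p+d}$ is not the value of any term of $B$. By (†), the original heap satisfies $B$, a contradiction. ∎

To finish the proof of Theorem 5, represent a number by its class and an identifier within that class. Atoms are then evaluated by a fixed finite table. Guess a counter-model of the size given by Lemma 10. It suffices to try witnesses among its cells, the named numbers, and $\nu$ further members of each infinite class.

If $\kappa=1$, the model has polynomial size, so non-entailment is in $\Sigma^P_2$. If $\kappa\ge2$, the model has exponential size and there are exponentially many tuples of witnesses, so non-entailment is in $\mathsf{NEXP}$. ∎

**Example 2.** The alignment test "$x$ is even" gives case 2. Order, successor and addition each give case 3. So does the test that two addresses lie on the same page, $\lfloor x/P\rfloor=\lfloor y/P\rfloor$, for any $P\ge2$.

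## 7 Conclusions

The $\Pi^P_2$ bound for difference constraints holds for lists and arrays of arbitrary length, provided that the conclusion has no reading variables. For disjunctive conclusions this condition cannot be relaxed by even one variable. With unrestricted quantifiers and Boolean constraints, entailment with lists is decidable precisely when the arithmetic reduces to equality and unary tests, and its complexity is then determined exactly.

Our classification of purely conjunctive languages covers difference constraints, but not arbitrary relations. For example, it does not cover $x\ne y+1$ on its own. In the equality case of Theorem 4 we have proved only the upper bound. We also leave open the complexity of arrays with reading variables and only equality constraints.
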